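\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}[section]
\newtheorem{fact}{Fact}
\newtheorem{conj}{Conjecture}[section]
\newcommand{\bd}{\bar d}

\begin{document}

\title{Sharp partial semi-degree conditions for cycle-factors in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph of order $n$, let $W\subseteq V(D)$, and let $|W|=n_1+\cdots+n_k$ with every $n_i\geq2$. We prove that if $d^+(x)+d^-(y)\geq n+(|W|-3)/2$ whenever $x,y\in W$ are distinct and $xy$ is not an arc, then $D$ has $k$ disjoint cycles meeting $W$ in exactly $n_1,\ldots,n_k$ vertices. In particular, $\delta^0(W)\geq(2n+|W|-3)/4$ suffices. This improves the bound $(3n-3)/4$ of Y.~Wang and Yan, and it is best possible for every $n\geq|W|$ when $4$ divides $|W|$.

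If every $n_i\geq3$, we prove that $\delta^0(W)\geq2n/3$ suffices, provided that $n$ is large or $|W|\leq2n/3+3$. For large $n$, this confirms a conjecture of Y.~Wang and Yan on digraphs and a conjecture of H.~Wang on graphs.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite and have no loops or parallel edges or arcs. Two opposite arcs are allowed. Paths, cycles and triangles in digraphs are directed, and ``disjoint'' means vertex disjoint. For a set $W$ of vertices of a digraph $D$, let $\delta^0(W)$ be the least in-degree or out-degree in $D$ of a vertex of $W$. In a graph, $\delta(W)$ is the least degree of a vertex of $W$.

Let $|W|=n_1+\cdots+n_k$. A \emph{$W$-cycle-factor of type $(n_1,\ldots,n_k)$} is a family of disjoint cycles $C_1,\ldots,C_k$ with $|V(C_i)\cap W|=n_i$ for all $i$. A digraph has \emph{an arbitrary $W$-cycle-factor} if it has one of every type with all $n_i\geq2$.

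\medskip
Sauer and Spencer \cite{SS} showed that a graph of order $n$ and minimum degree at least $3n/4$ contains every 2-factor. Aigner and Brandt \cite{AB} lowered the bound to $(2n-1)/3$. H.~Wang proposed a version in which only the degrees in $W$ are known.

\begin{conj}[\cite{W15}]\label{cg}
If $G$ is a graph of order $n$ and $\delta(W)\geq2n/3$, then $G$ has a $W$-cycle-factor of every type with all $n_i\geq3$.
\end{conj}

He verified the case $k=2$ (see \cite{W19}). For digraphs, Y.~Wang and Yan obtained the following result.

\begin{Thm}[\cite{WY}]\label{A}
A digraph of order $n$ has an arbitrary $W$-cycle-factor if $\delta^0(W)\geq(3n-3)/4$, or if $n\geq2|W|$ and $\delta^0(W)\geq n/2+|W|-1$.
\end{Thm}

H.~Wang, Y.~Wang and Yan \cite{WWY} later reached the same conclusion when the total degrees of every two vertices of $W$ sum to at least $3n-3$. In terms of semi-degree this is again the bound $(3n-3)/4$. Our first result gives the right dependence on $|W|$. As in Woodall's theorem on Hamilton cycles \cite{Wo}, a condition on the missing arcs is enough.

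\begin{thm}\label{t1}
Let $D$ be a digraph of order $n$ and let $W\subseteq V(D)$. Suppose that
$$d^+(x)+d^-(y)\geq n+\frac{|W|-3}{2}$$
for all distinct $x,y\in W$ with $xy\notin A(D)$. Then $D$ has an arbitrary $W$-cycle-factor. In particular, this holds if $\delta^0(W)\geq(2n+|W|-3)/4$.
\end{thm}

Theorem \ref{t1} contains both parts of Theorem \ref{A}, and it is sharp (see Section \ref{s6}). Its hypothesis and that of \cite{WWY} are incomparable.

The extremal examples for Theorem \ref{t1} rely on parts $n_i=2$. Without such parts, Y.~Wang and Yan expected a smaller bound.

\begin{conj}[\cite{WY}]\label{cd}
If $D$ is a digraph of order $n$ and $\delta^0(W)\geq2n/3$, then $D$ has a $W$-cycle-factor of every type with all $n_i\geq3$.
\end{conj}

The closest results that we know of concern $W=V(D)$. Treglown \cite{T} settled the case $n_1=\cdots=n_k=3$ for large $n$, which had been conjectured by Czygrinow, Kierstead and Molla \cite{CKM}. Molla and Treglown recently proved an asymptotic theorem for arbitrary lengths. We state it for directed cycles.

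\begin{Thm}[{\cite[Theorem 1.7]{MT}}]\label{B}
For every $\eta>0$ there is $n_0$ such that, if $n=n_1+\cdots+n_k\geq n_0$ with all $n_i\geq3$, then every digraph of order $n$ and minimum semi-degree at least $(n+k)/2+\eta n$ has disjoint cycles of lengths $n_1,\ldots,n_k$.
\end{Thm}

Our second result proves Conjecture \ref{cd} for large $n$, for every $W$ and with no error term.

\begin{thm}\label{t2}
There is an absolute constant $n_0$ with the following property. Let $D$ be a digraph of order $n$ and let $W\subseteq V(D)$ satisfy $\delta^0(W)\geq2n/3$. If $n\geq n_0$ or $|W|\leq2n/3+3$, then $D$ has a $W$-cycle-factor of every type with all $n_i\geq3$.
\end{thm}

Replacing each edge of a graph by two opposite arcs gives Conjecture \ref{cg} in the same range. Table \ref{tab} compares the semi-degree bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Setting&Earlier bound&This paper\\ \hline
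$n_i\geq2$, any $W$&$(3n-3)/4$ \cite{WY,WWY}&$(2n+|W|-3)/4$\\
$n_i\geq2$, $|W|\leq n/2$&$n/2+|W|-1$ \cite{WY}&$(2n+|W|-3)/4$\\
$n_i\geq3$, $W=V(D)$, $n$ large&$2n/3+o(n)$ \cite{MT}&$2n/3$\\
$n_i\geq3$, any $W$, $n$ large&$(3n-3)/4$ \cite{WY,WWY}&$2n/3$\\ \hline
\end{tabular}
\caption{Bounds on $\delta^0(W)$ that force all types.}\label{tab}
\end{table}

Section \ref{s2} fixes notation and states two auxiliary results, Theorems \ref{t3} and \ref{t4}, the first of which implies Theorem \ref{t1}. Section \ref{s3} contains the lemmas needed for Theorem \ref{t4}. Section \ref{s4}, which is independent of Section \ref{s3}, proves Theorem \ref{t3}. Theorems \ref{t4} and \ref{t2} are proved in Section \ref{s5}, and Section \ref{s6} treats sharpness.

\section{Preparation}\label{s2}

Put $m=|W|$, $U=V(D)\setminus W$ and $s=|U|$. We write $d^+(x,X)$ and $d^-(x,X)$ for the numbers of out- and in-neighbours of $x$ in $X$, and $z_+=\max\{z,0\}$. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

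For distinct $x,y\in W$, a \emph{connector} of $xy$ is a vertex $z\in U$ with $xz,zy\in A(D)$. The number $c(xy)$ of connectors satisfies
\begin{equation}\label{con}
c(xy)\geq d^+(x,U)+d^-(y,U)-s.
\end{equation}
An \emph{arrangement} is a family of disjoint cycles of lengths $n_1,\ldots,n_k$ in the complete digraph on $W$. Let $F$ be the complement of $D[W]$. The arcs of an arrangement that lie in $F$ are its \emph{gaps}. Choosing connectors greedily gives the following.

\begin{fact}\label{f1}
If the gaps of some arrangement can be listed as $f_1,\ldots,f_t$ with $c(f_i)\geq i$ for all $i$, then $D$ has a $W$-cycle-factor of type $(n_1,\ldots,n_k)$.
\end{fact}

Let $h=\lfloor(m-1)/2\rfloor$, and for $xy\in A(F)$ let $\lambda(xy)=d_F^+(x)+d_F^-(y)-h$. Under the hypothesis of Theorem \ref{t1}, inequality (\ref{con}) gives $c(xy)\geq d_F^+(x)+d_F^-(y)-(m-1)/2$, so $c(xy)\geq\lambda(xy)$. Hence Theorem \ref{t1} follows from the next statement.

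\begin{thm}\label{t3}
For every digraph $F$ on $W$ and every partition $m=n_1+\cdots+n_k$ with all $n_i\geq2$, there is an arrangement whose gaps can be listed as $f_1,\ldots,f_t$ with $\lambda(f_i)\geq i$ for all $i$.
\end{thm}

For Theorem \ref{t2} we need a tripartite analogue. Let $H$ be a tripartite graph with parts $V_1,V_2,V_3$. Each part carries a probability measure $\mu$ that is positive on every vertex, and uniform unless stated otherwise. For $x\in V_i$ and $y\in V_j$ with $i\neq j$, put
$$\bd_j(x)=\mu(V_j\setminus N(x)),\qquad \sigma(xy)=\bd_j(x)+\bd_i(y).$$
The numbers $\bd_j(x)$ are the \emph{non-degrees}. A \emph{non-edge} is a non-adjacent pair from different parts. A \emph{triple} has one vertex in each part, and its \emph{gaps} are the non-edges it contains. A triple with exactly one gap is a \emph{cherry}, and the vertex outside the gap is its \emph{centre}.

\begin{thm}\label{t4}
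Let $1/K\ll\kappa\ll\gamma$, let $1/3+\gamma\leq\Delta\leq1/2$, and put $\theta=1-\Delta$. Let $G$ be a tripartite graph with parts of size $K$ and all non-degrees at most $\Delta+\kappa/2$. Then $V(G)$ has a partition into triples whose gaps can be listed as $f_1,\ldots,f_t$ with $3K(\sigma(f_i)-\theta-\kappa/2)\geq i$ for all $i$.
\end{thm}

Triangle factors of tripartite graphs with non-degrees at most about $1/3$ were studied by Johansson \cite{J} and by Magyar and Martin \cite{MM}. In Theorem \ref{t4} the non-degrees are larger, so gaps may be unavoidable.

When $W$ is almost all of $V(D)$ we use Theorem \ref{B} and the following stability result. It is the combination of the absorbing and almost-covering theorems in \cite[Section 5]{T}.

\begin{Thm}[\cite{T}]\label{C}
Let $1/N\ll\varepsilon\ll\alpha$ and $3\mid N$. A digraph of order $N$ with minimum semi-degree at least $(2/3-\varepsilon)N$ and no triangle factor has either a set of $N/3$ vertices spanning at most $\alpha N^2$ arcs, or a partition into equal classes $V_i$ $(i\in\mathbb Z_3)$ such that at most $\alpha N^2$ of the possible arcs $xy$ with $x\in V_i$, $y\in V_i\cup V_{i+1}$ are missing.
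\end{Thm}

\section{Lemmas}\label{s3}

Throughout this section $\kappa\ll\eta\ll\gamma$, $1/3+\gamma\leq\Delta\leq1/2$, $\theta=1-\Delta$ and $\Gamma=\Delta-1/3$. In Lemmas \ref{l1}--\ref{l3} the measure $\mu$ is arbitrary.

A \emph{packing} of $H$ gives non-negative weights to the triples so that the triples through each vertex $v$ have total weight at most $\mu(v)$. Let $u(v)$ be the unused part of $\mu(v)$. The \emph{deficiency} $l=u(V_i)$ does not depend on $i$, and the packing is \emph{perfect} if $l=0$. A triple of positive weight is \emph{used}. The \emph{load} of a non-edge is the total weight of the triples containing it.

Call a non-empty compact family of packings \emph{stable} if its members of any given deficiency form a convex set, and if it contains every packing whose deficiency and loads are at most those of some member. Consider its members of least deficiency. By convexity, one of them has a set $R=\{v:u(v)>0\}$ that contains the corresponding set of all the others. We call this member \emph{extreme}. For an extreme packing put $R_i=R\cap V_i$ and $r_i=\mu(R_i)$. Let $\xi_i$ be the total weight of the triples in which exactly the vertex in $V_i$ lies outside $R$. Clearly
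\begin{equation}\label{xi}
\xi_1+\xi_2+\xi_3\leq1-l,\qquad \xi_1+\xi_3\leq r_2-l.
\end{equation}
Here and in Lemma \ref{l1} the indices may be permuted.

\begin{lem}\label{l1}
An extreme packing with $l>0$ has the following properties.

(i) If $y\in R_2$ is adjacent to $v_1$ and $v_3$, where $v_1v_2v_3$ is a used triple, then $v_2\in R$. Hence every $y\in R_2$ satisfies $\bd_1(y)+\bd_3(y)\geq1-r_2+u((V_1\cup V_3)\setminus N(y))$.

(ii) $R$ contains no triangle. If $xy$ is an edge between $R_1$ and $R_2$, then $\mu(N(x)\cap N(y))\leq\xi_3$, and so $\bd_3(x)+\bd_3(y)\geq1-\xi_3$.

(iii) Suppose that every two of $R_1,R_2,R_3$ are joined by an edge, that $R$ contains a cherry, and that the gap of every cherry in $R$ has $\sigma\leq\Theta$. Then $3\Theta\geq2+l$, or $\Theta+\sigma(f)+\bd\geq2+l$ for some non-edge $f$ and some non-degree $\bd$.
\end{lem}

\begin{proof}
(i) Move a little weight from $v_1v_2v_3$ to $v_1yv_3$. No load increases, so $v_2\in R$. Thus each used triple that avoids $R_2$ has a vertex in $V_1\cup V_3$ not adjacent to $y$. These triples have total weight $1-r_2$.

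(ii) A triangle in $R$ would allow us to decrease $l$. So a common neighbour $v_3$ of $x$ and $y$ lies outside $R$. Moving a little weight from a used triple $v_1v_2v_3$ to $xyv_3$ shows that $v_1,v_2\in R$.

(iii) Assume that the second alternative fails. Let $xyz$ be a cherry with $x\in R_1$, $z\in R_3$ and centre $y\in R_2$. If some $x'\in R_1$ has no neighbour in $R_2$, then (\ref{xi}) and (ii) give
$$\bd_2(x')\geq r_2\geq l+\bigl(1-\bd_1(y)-\bd_1(z)\bigr)+\bigl(1-\bd_3(x)-\bd_3(y)\bigr).$$
This says $\sigma(xz)+\sigma(x'y)+\bd_3(y)\geq2+l$, which was excluded. So every vertex of $R_1$, and likewise of $R_3$, has a neighbour in $R_2$. An edge between $R_1$ and $R_3$ now extends to cherries centred in $R_1$ and in $R_3$. Repeating the argument, every vertex of $R$ has neighbours in both other sets $R_i$.

Hence there is a closed walk $(v_j)$ with $v_j\in R_j$, where the indices of the parts are taken modulo 3. Any three consecutive vertices form a cherry. Summing along the walk gives
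$$\sum_j\sigma(v_jv_{j+2})=\sum_j\bigl(\bd_{j+2}(v_j)+\bd_{j+2}(v_{j+1})\bigr)\geq\sum_j(1-\xi_{j+2}).$$
By (\ref{xi}), $\Theta\geq(2+l)/3$.
\end{proof}

\begin{lem}\label{l2}
If all non-degrees of $H$ are at most $\Delta+\eta$ and all non-edges have $\sigma\leq\theta+\eta$, then $H$ has a perfect packing that uses only triangles.
\end{lem}

\begin{proof}
The packings that use only triangles form a stable family. Take an extreme one and suppose that $l>0$. Put $\Theta=\theta+\eta<2/3$.

Suppose there are edges $xy$, $y'z$, $z'x'$ with $x,x'\in R_1$, $y,y'\in R_2$ and $z,z'\in R_3$. By Lemma \ref{l1}(iii), $R$ has no cherry, so $xz$, $yz'$ and $x'y'$ are non-edges. Adding the inequalities of Lemma \ref{l1}(ii) for the three edges gives $\sigma(xz)+\sigma(yz')+\sigma(x'y')\geq2+l$, a contradiction.

So we may assume that no edge joins $R_1$ and $R_2$, and that $r_1\geq r_2$. The used triples that avoid $R_1\cup R_2$ form a set $Z$ of weight $\zeta=1+l-r_1-r_2$. For $v\in R_1\cup R_2$, let $a(v)$ be the weight of the triples of $Z$ whose vertex in $V_3$ is not adjacent to $v$. Let $x\in R_1$ and $y\in R_2$. By Lemma \ref{l1}(i), $\bd_2(x)\geq r_2+\zeta-a(x)$ and $\bd_1(y)\geq r_1+\zeta-a(y)$. Hence
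$$a(x)+a(y)\geq\zeta+\Delta-\eta.$$
Both terms on the left are at most $\min\{\zeta,\Delta+\eta\}$. It follows that $\Delta-\eta\leq\zeta\leq\Delta+3\eta$, and that $a(x)\geq\max\{\Delta-\eta,\zeta-2\eta\}$ for all $x\in R_1$. Averaging over $Z$, we find $z\in V_3$ with
$$\mu(R_1\setminus N(z))\geq r_1(1-2\eta/\zeta)\geq(1-\Delta)/2-8\eta.$$
For $x\in R_1\setminus N(z)$ we get $\sigma(xz)\geq(1+\Delta)/2-9\eta>2/3$, a contradiction.
\end{proof}

For a packing and a real number $t$, let $q(t)$ be the total load of the non-edges with $\sigma\leq t$.

\begin{lem}\label{l3}
If all non-degrees of $H$ are at most $\Delta+\kappa$, then $H$ has a perfect packing with $q(t)\leq3(t-\theta-\kappa)_+$ for all $t$.
\end{lem}

\begin{proof}
Put $\psi(l)=\min\{2l,l+2\Gamma\}$. The packings that satisfy
\begin{equation}\label{adm}
q(t)\leq\bigl(2.9(t-\theta-\kappa)-\psi(l)\bigr)_+\quad\mbox{for all }t
\end{equation}
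form a stable family, which contains the zero packing. Take an extreme member. We first show that $l\leq20\kappa$. Suppose not, and put
$$\Theta=\theta+\kappa+\psi(l)/2.9\leq\theta+\kappa+0.7l.$$
Call a non-edge \emph{high} if $\sigma\geq\Theta$. By the minimality of $l$, the following holds for small $\varepsilon>0$.

\smallskip
$(*)$ We cannot decrease $l$ by $\varepsilon$ while increasing only the loads of high non-edges, by at most $\varepsilon$ in total. If $l\leq2\Gamma$, the same is true for a total increase of at most $2\varepsilon$.
\smallskip

In particular, no cherry in $R$ has a high gap. If no edge joins $R_1$ and $R_2$, then Lemma \ref{l1}(i) gives, for all $x\in R_1$ and $y\in R_2$,
\begin{equation}\label{high}
\sigma(xy)\geq r_2+\bd_1(y)\geq1+l-\bd_3(y)\geq\theta-\kappa+l\geq\Theta.
\end{equation}
The same applies to the other two pairs of parts.

Suppose that $R$ contains a cherry. By (\ref{high}), every two sets $R_i$ are joined by an edge. Then Lemma \ref{l1}(ii) and (\ref{xi}) give $6(\Delta+\kappa)\geq2+l$, so $l\leq7\Gamma$. Therefore
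$$3\Theta\leq2-3\Gamma+3\kappa+1.04(l+2\Gamma)<2+l.$$
Also $\Theta+3(\Delta+\kappa)\leq2+4\kappa+0.7l<2+l$. This contradicts Lemma \ref{l1}(iii), so $R$ has no cherry.

Consequently the ends of an edge between $R_1$ and $R_2$ have no neighbour in $R_3$. If such an edge exists, then
$$\xi_3\geq1-2(\Delta+\kappa)+r_3\geq\xi_1+\xi_2+l-2\kappa>\xi_1+\xi_2.$$
So at most one pair of the sets $R_i$ is joined by an edge, and we may assume that no edge joins $R_2$ to $R_1\cup R_3$. Lemma \ref{l1}(i) and $r_2\leq\Delta+\kappa$ give $3(\Delta+\kappa)\geq1+2l$, whence $l\leq2\Gamma$. By (\ref{high}), an edge between $R_1$ and $R_3$ would lie in a triple in $R$ with exactly two gaps, both high, contrary to $(*)$. Thus $R$ is independent and all non-edges in $R$ are high.

Take a triple $xyz$ in $R$. If every used triple had at least three non-edges to $xyz$, then $6(\Delta+\kappa)\geq3(1-l)+6l$, which is false. So some used triple $v_1v_2v_3$ has at most two, and by symmetry $x\in R_1$ is adjacent to $v_2$ and $v_3$. Then $v_1\in R$, and the two non-edges are $v_1y$ and $v_1z$. Remove weight $\varepsilon$ from $v_1v_2v_3$, and add weight $\varepsilon$ to each of $v_1yv_3$ and $xv_2z$. Only the loads of $v_1y$ and $xz$ increase, contrary to $(*)$. Hence $l\leq20\kappa$.

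Now put $\beta=\eta/1000$ and multiply the packing by $1-\beta$. The unused measure becomes $\beta\mu+(1-\beta)u$. It has mass at most $2\beta$ on each part, and its normalization $\mu'$ differs from $\mu$ by at most $l/\beta\leq\eta/4$ on each subset of a part. Add to $H$ all non-edges with $\sigma>\theta+\eta/2$, and apply Lemma \ref{l2} to the new graph with the measure $\mu'$. After rescaling, this completes the packing to a perfect one. The additional load is at most $6\beta\leq0.1(\eta/2-\kappa)$, and it lies on non-edges with $\sigma>\theta+\eta/2$. Together with (\ref{adm}), this proves the lemma.
\end{proof}

The last lemma uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the form developed by Lo and Markstr\"om \cite{LM}. A vertex set is \emph{balanced} if it meets the three parts equally.

\begin{lem}\label{l4}
Let $1/K\ll\nu\ll\eta$. Suppose that $H$ has parts of size $K$ and satisfies the hypotheses of Lemma \ref{l2}. Then there is a balanced set $M$ with $|M|\leq72\nu K$ such that $H[M\cup L]$ has a triangle factor for every balanced set $L$ disjoint from $M$ with $|L|\leq3\nu^2K$.
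\end{lem}

\begin{proof}
Put $\Theta=\theta+\eta$. Let $P,Q$ be non-empty subsets of different parts, and let $\pi$ be the proportion of non-edges between them. Averaging $\sigma$ over these non-edges and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{cs}
\pi\,(\mu(P)+\mu(Q))\leq\Theta.
\end{equation}
Call $x,x'\in V_1$ \emph{partners} if their common neighbourhoods $P\subseteq V_2$ and $Q\subseteq V_3$ satisfy $\mu(P),\mu(Q)\geq\eta$ and $\mu(P)+\mu(Q)\geq\Theta+\eta$. By (\ref{cs}), at least $\eta^3K^2/2$ edges then form triangles with both $x$ and $x'$.

Every $x\in V_1$ has at least $0.3K$ partners. Indeed, choose sets $P_0\subseteq V_2$ and $Q_0\subseteq V_3$, each consisting of $\lceil(\theta-\eta)K\rceil$ neighbours of $x$. A vertex of $V_1$ adjacent to at least $51\%$ of $P_0\cup Q_0$ is a partner of $x$. By (\ref{cs}), applied with $P_0$ or $Q_0$, the other vertices of $V_1$ have measure at most $\Theta/0.49-\theta+\eta<0.7$.

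Call $x\in V_1$ \emph{wide} if $\max\{\bd_2(x),\bd_3(x)\}\geq0.49$. If a wide vertex exists, then $\Theta\leq0.51+2\eta$. So if $\bd_j(x)\geq0.49$, every non-neighbour of $x$ in $V_j$ has $\bd_1\leq0.02+2\eta$. Counting these non-edges for $j=2,3$ shows that at most $0.1K$ vertices are wide.

Put $\phi(x)=\bd_2(x)+\bd_3(x)\leq2-2\theta+2\eta$. By (\ref{cs}), the mean of $\phi$ on $V_1$ is at most $\Theta$. Call $\lceil\eta K\rceil$ vertices with the smallest values of $\phi$ \emph{hubs}, and let $\phi_0$ be the largest of these values. At most $0.1K$ vertices have $\phi>2-\Theta-\eta-\phi_0$. Otherwise $\phi_0\geq\theta-4\eta$, and the mean of $\phi$ would be at least
$$0.1(2-\Theta-\eta-\phi_0)+(0.9-2\eta)\phi_0\geq\theta+0.1(2-3\theta)-O(\eta)>\Theta.$$
A vertex that is not wide and has $\phi\leq2-\Theta-\eta-\phi_0$ is a partner of every hub. So every vertex of $V_1$ has at least $0.1K$ partners that are partners of all hubs.

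Thus any distinct $x,x'\in V_1$ are the ends of $\Omega(K^3)$ sequences $x,x_1,x_2,x_3,x'$ in which consecutive terms are partners. Here and below the implied constants depend only on $\eta$. For each consecutive pair, choose an edge forming a triangle with both of its vertices. We obtain $\Omega(K^{11})$ sets $S$ of size 11 such that $S\cup\{x\}$ and $S\cup\{x'\}$ both have triangle factors. The same holds in $V_2$ and $V_3$, and $H$ has $\Omega(K^3)$ triangles. Given a triple $T$, choose a triangle and, in each part, such a set $S$ for the two vertices of $T$ and the triangle in that part. This gives $\Omega(K^{36})$ balanced 36-sets $Q$ such that $Q$ and $Q\cup T$ both have triangle factors. Call them \emph{absorbers} for $T$.

Select each balanced 36-set independently with probability $\nu K^{-35}$. By the Chernoff and Markov inequalities, with positive probability at most $2\nu K$ sets are selected, $O(\nu^2K)$ pairs of them intersect, and every triple has $\Omega(\nu K)$ selected absorbers. Discard the sets that meet another selected set or absorb no triple, and let $M$ be the union of the rest. Every triple retains at least $\nu^2K$ absorbers. So $L$ can be split into triples and these can be given distinct absorbers.
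\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

We use the vertex exchanges of Sauer and Spencer \cite{SS}. The final choice of a vertex of least degree is in the spirit of Kostochka and Yu \cite{KY}. In this section all degrees are taken in $F$, and $[xy]$ is 1 if $xy\in A(F)$ and 0 otherwise. The successor and predecessor of $v$ in an arrangement are $v^+$ and $v^-$.

A \emph{state} is an arrangement in which some number $r$ of gaps are declared \emph{loose} and the other gaps have distinct integer labels, the label of $f$ lying in $(r,\lambda(f)]$. States exist, since all gaps may be loose. A state is \emph{optimal} if $r$ is minimum and, subject to this, the number of gaps is minimum. If $r=0$, we list the gaps by label and are done. So suppose that $r\geq1$. Every loose gap $ub$ of an optimal state satisfies
\begin{equation}\label{loose}
d^+(u)+d^-(b)\leq h+r-1,
\end{equation}
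since otherwise it could be given the label $r$. Optimality also gives the following.

\smallskip
(M) A change to the arrangement of an optimal state that deletes $p$ loose gaps creates at least $p$ gaps, and at least $p+1$ if it also deletes a labelled gap. If it creates exactly $p$, then declaring them loose gives an optimal state.
\smallskip

Reversing all arcs of $F$ and of the arrangements preserves these notions, so each claim below has a mirror image.

Fix an optimal state and a loose gap $ub$ on a cycle $C$. Put $a=u^-$ and $W'=W\setminus\{a,u,b\}$; possibly $a=b$. We use two operations, both of which delete $au$ and $ub$.
\begin{itemize}
\item The \emph{swap} with $v\in W'$ also deletes $v^-v,vv^+$, and creates $av,vb,v^-u,uv^+$.
\item The \emph{insertion} at an arc $vw$ of the path $C-u$ also deletes $vw$, and creates $ab,vu,uw$.
\end{itemize}
The deleted arcs other than $au$ and $ub$ are the \emph{own arcs} of the operation. Note that
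\begin{equation}\label{sums}
\begin{gathered}
\sum_{v\in W'}([uv^+]+[vb])=d^+(u)+d^-(b)-2-[ab]-[ub^+],\\
\sum_{v\in W'}[av]=d^+(a)-[au]-[ab],\qquad\sum_{v\in W'}[v^-u]=d^-(u)-[au]-[a^-u].
\end{gathered}
\end{equation}

\begin{clm}\label{c1}
No optimal state has two consecutive loose gaps.
\end{clm}

\begin{proof}
Suppose that $au$ is loose. Let $p(v)$ count the loose gaps at $v$ other than $au$ and $ub$, so that $\sum_vp(v)=2(r-2)$. By (M), the swap with $v$ creates at least $2+p(v)$ gaps. If $a\neq b$, the insertions at $bb^+$ and $a^-a$ show that $[ab]+[ub^+]\geq1+p(b)$ and $[ab]+[a^-u]\geq1+p(a)$. Whether or not $a=b$, (\ref{sums}) now gives
$$d^+(a)+d^-(u)+d^+(u)+d^-(b)\geq2m+2r-4.$$
By (\ref{loose}) the left side is at most $m+2r-3$, a contradiction.
\end{proof}

Call $ub$ \emph{closed} if $a\neq b$ and $[au]=[ab]=0$. In that case $C-u$ has no loose gap, since the insertion at such a gap would contradict (M) or Claim \ref{c1}. If $ub$ is closed, the \emph{moves} are all insertions and the swaps with vertices outside $C$. Otherwise the moves are all swaps. Define
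$$(g,x,y)=\begin{cases}([uv^+]+[vb],\ [av],\ [v^-u])&\mbox{for the swap with }v,\\ ([uw],\ 0,\ [vu])&\mbox{for the insertion at }vw.\end{cases}$$
A move creates $g+x+y$ gaps. Let $p$ be the number of its own arcs that are loose, and put $\rho=1+p-g$. By (M), $\rho\leq x+y$, and the inequality is strict if the move deletes a labelled gap.

Let $\varepsilon=1$ if $a\neq b$ and $a^-a$ is loose, and let $\varepsilon=0$ otherwise. We claim that, with sums over all moves,
\begin{equation}\label{tot}
\sum\rho\geq h+r-\varepsilon,\qquad\sum x\leq d^+(a)-[au]-[ab],\qquad\sum y\leq d^-(u)-[au].
\end{equation}
Only the first inequality needs proof. If $ub$ is closed or $a=b$, there are $m-2$ moves, $\sum p=2(r-1)$ and $\sum g=d^+(u)+d^-(b)-2$. Otherwise there are $m-3$ moves, and $\sum p=2(r-1)-\varepsilon$ by Claim \ref{c1}. In this case $[ab]+[ub^+]\geq1$: if $[ab]=0$, then $au$ is a labelled gap, so the insertion at $bb^+$ creates two gaps. Thus $\sum g\leq d^+(u)+d^-(b)-3$. In both cases the inequality follows from (\ref{loose}) and $m\geq2h+1$.

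\begin{clm}\label{c2}
Neither $au$ nor $bb^+$ is a gap, and some move has $\rho>\min\{x,y\}$.
\end{clm}

\begin{proof}
If $au$ is a gap, then it is labelled, so every move has $\rho\leq x+y-1\leq\min\{x,y\}$. By symmetry, it is therefore enough to obtain a contradiction from the assumption that every move has $\rho\leq\min\{x,y\}$. We run the argument below first for $[au]=1$. With its mirror image, this shows that

\smallskip
$(\dagger)$ no loose gap of an optimal state is consecutive with another gap.
\smallskip

\noindent We then run it for $[au]=0$, where $(\dagger)$ may be used.

Put $\alpha=d^+(a)+1-h-r$ and $\beta=d^-(u)+1-h-r$. By (\ref{tot}) and our assumption, $\alpha,\beta\geq0$. Every arc of $F$ leaving $a$ has $\lambda\geq r+\alpha$, and every arc of $F$ entering $u$ has $\lambda\geq r+\beta$.

Since $\varepsilon\leq r-1$, we have $\sum\rho\geq1$, so some move has $\rho=1$. Any such move is a swap with $x=y=1$ and $g=p$. Perform it, and declare the gaps counted by $g$ loose. There are then $r-1$ loose gaps. If some label in $I=(r,r+\max\{\alpha,\beta\}]$ were now unused, we could give it to one of $av,v^-u$ and give the label $r$ to the other, contrary to optimality. So every integer in $I$ is the label of a gap that no move with $\rho=1$ deletes. In particular, none of these gaps is $au$.

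Give a labelled gap weight $1$ if its label is at most $r+\min\{\alpha,\beta\}$, and weight $1/2$ if its label is any other element of $I$. All other arcs have weight $0$. Denote the weight by $\omega$; the total is $(\alpha+\beta)/2$. We show that
\begin{equation}\label{wt}
x+y-2\rho\geq\begin{cases}\omega(v^-v)+\omega(vv^+)&\mbox{for the swap with }v,\\ 2\omega(vw)&\mbox{for the insertion at }vw.\end{cases}
\end{equation}
The left side is non-negative, so we may assume that the right side is positive. Then $\rho\leq0$ and $x+y>\rho$. As the right side is at most 2, the inequality can fail only if $\rho=0$, $x+y=1$ and the right side exceeds 1. In that case all own arcs are labelled, one of them has weight 1, and $g=1$. Perform the move, transfer the label of that arc to the gap counted by $x+y$, and declare the other new gap loose. For a swap, this keeps $r$ and reduces the number of gaps. For an insertion, which is a move only if $[au]=0$, it gives an optimal state violating $(\dagger)$. This proves (\ref{wt}).

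Put $\omega_0=0$ if $ub$ is closed or $a=b$, and $\omega_0=\omega(a^-a)+\omega(bb^+)$ otherwise. Summing (\ref{wt}) and using (\ref{tot}), we obtain
$$\alpha+\beta-\omega_0\leq\sum(x+y-2\rho)\leq\alpha+\beta-2+2\varepsilon-2[au]-[ab].$$
That is, $2+2[au]+[ab]\leq2\varepsilon+\omega_0$. If $ub$ is closed or $a=b$, the right side is 0. In the other cases it is at most $2+\omega(bb^+)\leq3$, since $\omega(a^-a)\leq1-\varepsilon$. This excludes $[au]=1$. Finally, if $[au]=0$ and $[ab]=1$, then $\omega(bb^+)=0$ by $(\dagger)$, and we get $3\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mathcal L$ be the set of arcs that are loose in some optimal state. A move with $\rho>x$ has $y=1$ and $\rho=x+y$, so by (M) it creates an arc of $\mathcal L$ entering $u$. Likewise a move with $\rho>y$ creates an arc of $\mathcal L$ leaving $a$.

Both kinds of move exist. Indeed, if $\rho\leq x$ for all moves, then $d^+(a)\geq h+r-1$ by (\ref{tot}). By (\ref{loose}), no arc of $\mathcal L$ leaves $a$. Hence $\rho\leq y$ for all moves, contrary to Claim \ref{c2}. The same argument applies with $y$ and $d^-(u)$ in place of $x$ and $d^+(a)$.

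So $u$ is the head of an arc of $\mathcal L$, and some arc $av$ lies in $\mathcal L$. If $\varepsilon=1$, then $ub$ is not closed, so $[ab]=1$ by Claim \ref{c2}. Thus (\ref{tot}) and (\ref{loose}) give
$$d^+(a)+d^-(u)\geq\sum\rho+[ab]\geq h+r>d^+(a)+d^-(v).$$

We have shown that every tail $u$ of an arc of $\mathcal L$ is also a head of one, and that some head has smaller in-degree than $u$. By reversal, every head is a tail. A head of least in-degree now gives a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t4} and \ref{t2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t4}]
Choose $1/K\ll\varepsilon\ll d\ll\nu\ll\kappa\ll\eta\ll\gamma$. Obtain $G'$ from $G$ by adding all non-edges with $\sigma_G>\theta+\eta$, and let $M$ be given by Lemma \ref{l4} for $G'$.

Apply the degree form of Szemer\'edi's regularity lemma \cite{KSi} to $G-M$, refining the three parts. After setting aside $O(\varepsilon K)$ vertices, each part consists of $N$ clusters of a common size $b$, where $N$ is bounded in terms of $\varepsilon$. After deleting $O(dK)$ edges at each vertex, each pair of clusters is empty or $\varepsilon$-regular of density at least $d$. Let $H$ be the tripartite graph on the clusters whose edges are the non-empty pairs. Each non-degree of a cluster exceeds the corresponding non-degree in $G$ of any of its vertices by at most $O(\nu)\leq\kappa/8$. So Lemma \ref{l3} gives a perfect packing $w$ of $H$.

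For each triple $T$ of $H$, choose $\lfloor(1-d)w(T)Nb\rfloor$ triples of $G$ from its clusters, with an edge wherever $T$ has one. At least $db$ vertices of each cluster remain free throughout, so by regularity all these triples can be chosen greedily and disjointly. For every $t$, they have at most $3K(t-\theta-3\kappa/4)_+$ gaps with $\sigma_G\leq t$.

The uncovered vertices of $G-M$ form a balanced set $L$ of size $O(dK)\leq3\nu^2K$. A triangle factor of $G'[M\cup L]$ completes the partition. It adds at most $75\nu K\leq3\kappa K/4$ gaps, all with $\sigma_G>\theta+\eta$. Hence, for every $t$, at most $3K(t-\theta-\kappa/2)_+$ gaps have $\sigma_G\leq t$. List the gaps in increasing order of $\sigma_G$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t2}.}
If $m\leq2n/3+3$, then $(2n+m-3)/4\leq2n/3$ and Theorem \ref{t1} applies. Suppose that there is a sequence of counterexamples with $n\to\infty$ and $m>2n/3$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. By (\ref{con}),
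\begin{equation}\label{con2}
c(xy)\geq4m/3+s/3-d^+(x,W)-d^-(y,W).
\end{equation}
We first reduce to Theorem \ref{t4} by a random partition, a device also used in \cite{KSu,MT}.

\begin{clm}\label{c3}
$s=o(m)$.
\end{clm}

\begin{proof}
Otherwise we may assume that $\Delta=n/(3m)$ lies in $[1/3+\gamma,1/2]$ for a fixed $\gamma>0$. Put $\theta=1-\Delta=2/3-s/(3m)$. Then $D[W]$ has minimum semi-degree at least $\theta m\geq m/2$.

Write each $n_i$ as a sum of numbers from $\{3,4,5\}$. Let $K_p$ be the total number of summands equal to $p+2$, and let $K=K_1+K_2+K_3$, so that $m/5\leq K\leq m/3$. Partition $W$ at random into sets $V_1,V_2$ of size $K$ and sets $X_{p,j}$ of size $K_p$, where $1\leq j\leq p\leq3$. By Hoeffding's inequality, we may assume that $d^\pm(v,X)$ is within $m^{2/3}$ of $|X|d^\pm(v,W)/m$ for every $v\in W$ and every class $X$.

The bipartite graph of arcs from $X_{p,j}$ to $X_{p,j+1}$ has minimum degree at least $K_p/2-m^{2/3}$, so it has a matching of size at least $K_p-2m^{2/3}$. For each $p$ we thus obtain $K_p-o(m)$ disjoint paths on $p$ vertices through $X_{p,1},\ldots,X_{p,p}$. Build the missing $o(m)$ paths greedily in $V_1$, and refill $V_1$ with the uncovered vertices of the sets $X_{p,j}$. Now $W\setminus(V_1\cup V_2)$ is partitioned into $K$ paths, one for each summand. If $X$ is $V_1$, $V_2$, the set of first vertices of the paths, or the set of their last vertices, then
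\begin{equation}\label{rand}
d^\pm(v,X)/K=d^\pm(v,W)/m+o(1)\quad\mbox{for all }v\in W.
\end{equation}

Order the paths belonging to each $n_i$ cyclically. Let $V_3$ be the set of the $K$ pairs $(a,b)$ in which $a$ ends a path and $b$ begins the next. Define a tripartite graph $G$ as follows. For $v_1\in V_1$ and $v_2\in V_2$, join $(a,b)$ to $v_1$ if $av_1\in A(D)$, join $v_1$ to $v_2$ if $v_1v_2\in A(D)$, and join $v_2$ to $(a,b)$ if $v_2b\in A(D)$. A partition of $G$ into triples gives an arrangement, and the gaps of the two correspond.

By (\ref{rand}), all non-degrees of $G$ are at most $\Delta+o(1)$. Apply Theorem \ref{t4}. If its gap $f_i$ corresponds to $xy$, then (\ref{con2}) and (\ref{rand}) give
$$c(xy)\geq m(\sigma(f_i)-\theta)-o(m)\geq i+\kappa m/2-o(m)\geq i.$$
Fact \ref{f1} now gives the required factor, a contradiction.
\end{proof}

So $D[W]$ has minimum semi-degree at least $2m/3-o(m)$. By Theorem \ref{B}, $k=m/3-o(m)$. Call the required cycles with $n_i\geq4$ \emph{long}. The sum $p$ of these $n_i$ satisfies $p\leq4(m-3k)=o(m)$ and $p\equiv m\pmod3$. The long cycles can be found greedily in $D[W]$, and the rest of $D[W]$ then has no triangle factor. By Theorem \ref{C}, we may assume one of the following.

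\smallskip
(E1) $W$ has a partition into classes $V_i$ $(i\in\mathbb Z_3)$ of size $m/3+o(m)$ such that, for each $i$, only $o(m^2)$ possible arcs from $V_i$ to $V_i\cup V_{i+1}$ are missing.

(E2) Some set $X_0\subseteq W$ of size $m/3+o(m)$ spans $o(m^2)$ arcs.
\smallskip

These are the configurations treated in \cite{T} for triangle factors. We must also accommodate the long cycles and make up for the degree lost to $U$. A \emph{link} from $x$ to $y$, where $x,y\in W$ are distinct, is an arc $xy$ or a path $xzy$ through a connector.

\begin{clm}\label{c4}
(i) If $X,Y\subseteq W$ are disjoint and non-empty, and $|X|+|Y|\geq2m/3$, then there is a link from $X$ to $Y$.

(ii) Let $m=m_1+m_2+m_3$, where the integers $m_i$ differ by at most one. Let $X_1,X_2,X_3\subseteq W$ be disjoint, with $e_i=(|X_i|-m_i)_+=o(m)$. Then there is a family of disjoint links of which exactly $e_i$ have both ends in $X_i$, for each $i$.
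\end{clm}

\begin{proof}
(i) If no arc goes from $X$ to $Y$, then (\ref{con2}) gives $c(xy)\geq2$ for $x\in X$ and $y\in Y$.

(ii) In $D[X_i]$ take a largest matching with at most $e_i$ arcs, and let its size be $e_i-t_i$. Suppose that $t_i>0$, and let $x,y\in X_i$ be distinct and unmatched. They have no unmatched neighbours in $X_i$. Each matching arc $vw$ satisfies $d^+(x,\{v,w\})+d^-(y,\{v,w\})\leq2$, since otherwise it could be replaced by two arcs. So (\ref{con2}) gives
$$s\geq c(xy)\geq s/3+2(t_i+m_i-m/3).$$
In particular $c(xy)\geq t_i$, by integrality, and $s/3\geq t_i+m_i-m/3$. At most one other index $j$ has $t_j>0$. If there is one, then $s/3\geq t_j+m_j-m/3$, and so
$$c(xy)\geq t_j+2t_i+(m_j+2m_i-m)\geq t_j+2t_i-1\geq t_i+t_j.$$
Hence we can take $t_i$ disjoint unmatched pairs in each $X_i$ and give all these pairs distinct connectors.
\end{proof}

Fix $\tau=10^{-3}$. A vertex is \emph{joined} to a set if it forms 2-cycles with all but at most $3\tau m$ of its vertices. Given a partition of $W$ into three classes of size $m/3+o(m)$, let $J^+(v)$ be the set of indices of the classes containing at least $\tau m$ out-neighbours of $v$. Define $J^-(v)$ likewise. Both sets have at least two elements. If $J^+(v)$ omits a class, then $v$ dominates all but $\tau m+o(m)$ vertices of the other two, and similarly for $J^-(v)$. This gives the following.

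\smallskip
(J) Suppose that only $o(m^2)$ possible arcs between two of the classes are missing. Then $v$ lies in $\Omega(m^2)$ triangles with one further vertex in each of them, unless one of these two classes is omitted by both $J^+(v)$ and $J^-(v)$. In that case $v$ is joined to the complement in $W$ of the omitted class.
\smallskip

In each case below we define \emph{types} so that all but $o(m)$ vertices of a class have the type of that class. To \emph{tidy} the classes, we leave these vertices in place, move each other vertex that has a type into a class of its type, and put the vertices without a type into a set $E$. This affects $o(m)$ vertices. Types and $J^\pm$ refer to the partition before tidying. The cycles chosen before the last step of each case cover $o(m)$ vertices. So, once the links are fixed, these cycles can be chosen greedily and disjointly.

\medskip
\noindent\textbf{Case 1.} (E1) holds.

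A vertex has type $i$ if it dominates all but $2\tau m$ vertices of $V_i\cup V_{i+1}$ and is dominated by all but $2\tau m$ vertices of $V_{i-1}\cup V_i$. Tidy the classes. Give the vertices of $V_i$ the value $i\in\mathbb Z_3$, and those of $E$ the value 0.

Let $v\in E$ and $i\in\mathbb Z_3$. Then $i\in J^+(v)\cap J^-(v)$, or else $i+1\in J^+(v)$ and $i+2\in J^-(v)$; otherwise $v$ would have type $i+1$ or $i+2$. So $v$ lies in $\Omega(m^2)$ triangles whose values sum to $2i$. If $E=\emptyset$, choose $i$ with $|V_i|+|V_{i+1}|\geq2m/3$, and use Claim \ref{c4}(i) to reserve a link from $V_{i+1}$ to $V_i$. Closing it with a vertex of $V_i$ or of $V_{i+1}$ gives a cycle whose three vertices in $W$ have sum 1 or 2, respectively.

Place the long cycles in $V_1$ and cover $E$ by triangles. By choosing the last triangle suitably, or by using the reserved link if necessary, we make the values of the uncovered vertices sum to 0. Their number is divisible by 3, so the three remaining class sizes are congruent modulo 3. Remove at most two triangles meeting all three classes to make the sizes divisible by 3. Theorem \ref{t1} gives a triangle factor of each remaining class, a contradiction.

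\medskip
\noindent\textbf{Case 2.} $W$ has a partition into classes $V_1,V_2,V_3$ of size $m/3+o(m)$ with only $o(m^2)$ possible arcs between different classes missing.

A vertex has type $i$ if it is joined to $W\setminus V_i$. Tidy the classes. Every cycle has a proper 3-colouring whose colour classes differ in size by at most one. By permuting colours, so does the disjoint union of the long cycles. Let $p_1,p_2,p_3$ be the sizes of its colour classes, and put $m_i=p_i+(m-p)/3$.

By Claim \ref{c4}(ii), take $(|V_i|-m_i)_+$ links in each $V_i$, all disjoint. The number of links plus $|E|$ equals $\sum_j(m_j-|V_j|)_+$. Assign $(m_j-|V_j|)_+$ of the links and vertices of $E$ to each index $j$. Close a link in $V_i$ assigned to $j$ with a vertex of the third class. By (J), cover a vertex of $E$ assigned to $j$ by a triangle meeting the two classes other than $V_j$. Embed the long cycles according to the colouring.

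The three remaining classes have equal size, and each remaining vertex forms 2-cycles with all but $4\tau m$ vertices of the other two. By Hall's theorem, there is a perfect matching between two of the classes. A second application matches its arcs to the third class to form triangles, a contradiction.

\medskip
\noindent\textbf{Case 3.} (E2) holds, and Case 2 holds on no subsequence.

By the degree condition, only $o(m^2)$ possible arcs between $X_0$ and $W\setminus X_0$ are missing. Let $X$ be the set of vertices of $W$ with fewer than $\tau m$ out-neighbours and fewer than $\tau m$ in-neighbours in $X_0$, and let $Y=W\setminus X$. Then $X$ differs from $X_0$ in $o(m)$ vertices, and every vertex of $X$ is joined to $Y$. The set $E$ of vertices of $Y$ not joined to $X$ has size $o(m)$. The digraph $D[Y]$ has minimum semi-degree at least $|Y|/2-o(m)$. Hence every $v\in Y$ lies in $\Omega(m^2)$ triangles with one further vertex in each of $X$ and $Y$. Moreover, $Y$ has no independent set of size $m/3-o(m)$, since such a set would put us in Case 2.

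Every $Y'\subseteq Y$ of size $|Y|-o(m)$ contains a triangle. Suppose not, and let $P$ and $Q$ be the out- and in-neighbourhoods in $Y'$ of a vertex of $Y'$. No arc goes from $P$ to $Q$, so each vertex of $P$ dominates all but $o(m)$ vertices of $Y'\setminus Q$. As $P\setminus Q$ has no triangle, it has size $o(m)$. Then $P\cap Q$ is an independent set of size at least $m/3-o(m)$, a contradiction.

Put $e=|X|-\lfloor m/3\rfloor$, and choose cycles as follows.
\begin{itemize}
\item[(a)] If $e>0$, take $e$ disjoint links in $X$ by Claim \ref{c4}(ii), and close each with a vertex of $Y$. If $e<0$, take $|e|$ disjoint triangles in $Y$.
\item[(b)] Embed the long cycles so that they use $\lfloor p/3\rfloor$ vertices of $X$ in total. This is possible because a cycle of length $n_i$ can be formed from $j$ vertices of $X$ and $j$ paths in $Y\setminus E$, for any $1\leq j\leq\lfloor n_i/2\rfloor$.
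\item[(c)] Cover the rest of $E$ by triangles with exactly one vertex in $X$.
\end{itemize}
The uncovered sets $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|Y'|=2|X'|$. If the underlying graph of $D[Y']$ has a perfect matching, then Hall's theorem extends its arcs to a triangle factor of $D[X'\cup Y']$, a contradiction.

So, by Tutte's theorem, deleting some set $S$ from this graph leaves at least $|S|+2$ components. Looking at a smallest component, we get
$$|S|+\frac{|Y'|-|S|}{|S|+2}\geq\frac{|Y'|}{2}-o(m).$$
Thus $S=\emptyset$ or $|S|\geq m/3-o(m)$. The latter gives a forbidden independent set. Hence $W\setminus X_0$ has a partition into classes $Y_1,Y_2$ of size $m/3+o(m)$ with $o(m^2)$ arcs between them. By the degree condition, only $o(m^2)$ possible arcs inside each $Y_j$ are missing.

Discard the chosen cycles. Say that a vertex of $Y$ has type $j$ if it is joined to $X_0\cup Y_j$. Delete $X$ from $Y_1$ and $Y_2$, and tidy the vertices of $Y$, so that $Y=Y_1\cup Y_2\cup E$ with a new set $E$. By (J) and the definition of $X$, for both $j=1$ and $j=2$ each vertex of $E$ lies in $\Omega(m^2)$ triangles meeting $X$ and $Y_j$.

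Repeat (a)--(c), using $E$ only in (c). We can ensure that an even number of vertices remains in $Y_1$, and hence also in $Y_2$. If $E\neq\emptyset$, choose the last triangle in (c) accordingly. If $e\neq0$, complete one cycle of (a) last; it has one or three vertices in $Y$, and these can all be taken from either class. If $E=\emptyset$ and $e=0$, then $|Y_1|+|Y_2|\geq2m/3$. In this case reserve a link from $Y_1$ to $Y_2$ by Claim \ref{c4}(i), and close it with a vertex of $X$ if the parities are wrong.

The remainder of each $Y_j$ now has a perfect matching. Hall's theorem completes the factor as before. This contradiction proves Theorem \ref{t2}. \hfill$\square$

\section{Remark}\label{s6}

We show that Theorem \ref{t1} is sharp. Let $4\mid m$ and $n\geq m$. Start with the complete digraph on $W$, and delete the arcs of a regular tournament on a set $I\subseteq W$ of size $m/2+1$. Split $U$ into sets $U_1,U_2$ whose sizes differ by at most one, and add all arcs from $W$ to $U_1$ and from $U_2$ to $W$. No cycle meets $U$, and $I$ contains no 2-cycle. So there is no $W$-cycle-factor of type $(2,\ldots,2)$. Every missing arc $xy$ within $W$ satisfies
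$$d^+(x)+d^-(y)=\Bigl\lceil n+\frac{m-3}{2}\Bigr\rceil-1,\qquad\mbox{and}\qquad\delta^0(W)=\Bigl\lceil\frac{2n+m-3}{4}\Bigr\rceil-1.$$
For any other $m\geq5$, take $|I|=\lceil m/2\rceil+2$, a tournament that is as regular as possible, and a type consisting of 2's and at most one 3. This gives an example with $\delta^0(W)\geq(2n+m-11)/4$. So the semi-degree bound is optimal up to an additive constant for all $n$ and $|W|$.

The bound $2n/3$ in Theorem \ref{t2} cannot be lowered when $W=V(D)$ and $3\mid n$. Deleting from the complete digraph all arcs inside a set of $n/3+1$ vertices leaves semi-degree $2n/3-1$ and no triangle factor. Our proof does not settle Conjectures \ref{cg} and \ref{cd} in the finitely many cases with $n<n_0$ and $|W|>2n/3+3$.

\end{document}
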